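\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\prf}{{\em Proof}. }
\newcommand{\qed}{\hspace*{\fill}$\Box$}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\IA}{{\mathbb A}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\gm}{{\mathfrak m}}
\newcommand{\Quot}{{\rm Quot}}
\newcommand{\End}{{\rm End}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\codim}{{\rm codim}}
\newcommand{\nil}{{\rm nil}}

\begin{document}
\title{A Short Proof of the Irreducibility of Punctual Quotient Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Fix an algebraically closed field $k$ of any characteristic, a smooth
irreducible projective surface $X$ over $k$, and a locally free sheaf $E$ on
$X$ of rank $r\geq1$. For $\ell\geq1$, the zero-dimensional quotients $E\to T$
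of length $\ell$ are the points of Grothendieck's scheme $\Quot(E,\ell)$.
Taking the support of $T$ with multiplicities gives a morphism $\pi$ from this
scheme to the symmetric product $S^\ell(X)$ \cite{Grothendieck}. This note
gives an elementary proof of the theorem of Ellingsrud and Lehn \cite{EL}:

\begin{theorem}\label{main}--- The scheme $\Quot(E,\ell)$ is irreducible and
has dimension $\ell(r+1)$. If $x_1,\dots,x_m\in X$ are distinct points and
$\ell_1,\dots,\ell_m$ are positive integers with sum $\ell$, then
$\pi^{-1}(\sum_i\ell_ix_i)$ is irreducible and has dimension
$\sum_i(r\ell_i-1)$.
\end{theorem}

In rank one the two assertions go back to Fogarty \cite{Fogarty} and
Brian\c{c}on \cite{Briancon}, respectively; see also \cite{ES}. In higher rank
the first was obtained by Li and Gieseker \cite{Li}, \cite{GiesekerLi}, and the
second in \cite{EL} and independently by Baranovsky \cite{Bar1}. Both \cite{EL}
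and \cite{Bar1} build on the rank one case. The second assertion is closely
tied to the irreducibility of the variety of commuting nilpotent pairs of
$n\times n$ matrices. Baranovsky \cite{Bar2} deduced this from Brian\c{c}on's
theorem. Direct proofs were given by Basili \cite{Basili} in characteristic $0$
or at least $n/2$, and by Premet \cite{Premet} in all characteristics.

We show that this variety is cut out by a single equation in a variety which is
irreducible by construction. Krull's principal ideal theorem and a crude
dimension count then leave room for only one component. The closest earlier
work is Premet's. The strategy is his, and no novelty is claimed for the
degeneration itself, which is a multiplicative form of the associated cone in
\cite[\S2.4]{Premet}. The simplification lies in the proof that the
degeneration reaches every pair $(A,B)$. Premet first reduces to almost
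distinguished elements, using a $\GL_2$-action and a comparison of nilpotent
orbits, and then works with Bala--Carter theory and the structure of
centralisers. Here the single formula (\ref{curve}), written in a Jordan basis
of the kind used in \cite{Bar1}, treats all pairs in all characteristics.

The resulting proof needs neither the stratifications nor the inductions on $r$
and $\ell$ of \cite{EL}, and it does not assume the case $r=1$. Besides linear
algebra and the universal property of $\Quot$, it uses only Krull's theorem and
the theorem on the dimension of fibres. As all assertions are topological, we
work with closed points and reduced structures.

\section{Commuting Nilpotent Matrices}\label{matrices}

Let $n\geq1$, let $V=k^n$ with standard basis $e_1,\dots,e_n$, and put
$$N=\{(A,B)\in\End(V)^2\mid AB=BA,\ A^n=B^n=0\}.$$
Let $N^\circ\subset N$ be the open subset where $A^{n-1}\neq0$, that is, where
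$A$ has a single Jordan block. The main work is to prove:

\begin{proposition}\label{nilpotent}--- $N$ is irreducible of dimension
$n^2-1$.
\end{proposition}

The first lemma is contained in the proof of \cite[Lemma 2.3]{Bar1}; see also
\cite[Lemma 2.3]{Basili}. We obtain it by carrying $B$ through the usual
inductive construction of a Jordan basis.

\begin{lemma}\label{basis}--- Let $A$ and $B$ be commuting nilpotent
endomorphisms of a finite-dimensional vector space $W$. There are non-zero
vectors $u_1,\dots,u_s$ such that
\begin{enumerate}
\item[{\rm(a)}] the non-zero members of the family
$(A^au_i)_{a\geq0,\,1\leq i\leq s}$ form a basis of $W$;
\item[{\rm(b)}] $Bu_i\in\langle u_{i+1},\dots,u_s\rangle+AW$ for all $i$.
\end{enumerate}
\end{lemma}

\prf We may assume $W\neq0$. By induction on the dimension there are such
vectors for the proper subspace $AW$, which is stable under $A$ and $B$. Write
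them as $Au_1,\dots,Au_p$; by (a) they give a basis of $AW/A^2W$. Put
$K=\ker(A)+AW$. Then $A$ induces an isomorphism $W/K\to AW/A^2W$ commuting with
$B$. Hence $u_1,\dots,u_p$ give a basis of $W/K$, and
$Bu_i\in\langle u_{i+1},\dots,u_p\rangle+K$ for $i\leq p$.

Choose a basis of $K/AW$ in which the nilpotent map $B$ sends each vector into
the span of the later ones, and represent it by vectors
$u_{p+1},\dots,u_s\in\ker(A)$. Now (b) holds. So does (a), because
$u_1,\dots,u_s$ give a basis of $W/AW$, while the non-zero $A^au_i$ with
$a\geq1$ form the basis of $AW$ we started from.\qed

\medskip

For $t\in k$ let $D(t)$ be the diagonal matrix with entries $t,t^2,\dots,t^n$.
Let $L$ be the vector space of all $A\in\End(V)$ with $Ae_j\in ke_{j+1}$ for
$j<n$ and $Ae_n=0$. It contains the Jordan block $J$, for which $Je_j=e_{j+1}$
when $j<n$. Every $A\in L$ satisfies
\begin{equation}\label{twist}
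D(t)A=tAD(t).
\end{equation}
Define $Y$ to be the closure of the image of
$$\Phi:\GL(V)\times L\times\IA^1\longrightarrow\End(V)^2\times\IA^1,\qquad
(g,A,t)\mapsto(gAg^{-1},\,gD(t)g^{-1},\,t).$$
Then $Y$ is irreducible and stable under conjugation. Let
$Y_t\subset\End(V)^2$ denote its fibre over $t\in\IA^1$.

\begin{lemma}\label{fibre}--- $Y_1=\{(A,1+B)\mid(A,B)\in N\}$.
\end{lemma}

\prf The equations
$$A^n=0,\qquad CA=tAC,\qquad\det(z-C)=\prod_{j=1}^n(z-t^j)\ \mbox{ in }k[z]$$
hold for all $(A,C,t)$ in the image of $\Phi$, and therefore on $Y$. For $t=1$
they say that $(A,C-1)\in N$.

Conversely, let $(A,B)\in N$. List the basis of Lemma \ref{basis} chain by
chain, as $u_1,Au_1,\dots,u_2,Au_2,\dots$. After a conjugation this is the
standard basis, so that $A\in L$. Put
\begin{equation}\label{curve}
C(t)=D(t)(1+B).
\end{equation}
Since $B$ commutes with $A$, relation (\ref{twist}) gives $C(t)A=tAC(t)$.

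To find the eigenvalues of $C(t)$, apply $A^a$ to (b):
$$B(A^au_i)\in\langle A^au_h\mid h>i\rangle+
\langle A^bu_h\mid b>a,\ 1\leq h\leq s\rangle.$$
If we reorder the basis vectors $A^au_i$ lexicographically by $(a,i)$, then $B$
becomes strictly triangular and $D(t)$ remains diagonal. So $C(t)$ has the same
eigenvalues $t,\dots,t^n$ as $D(t)$.

For all but finitely many $t$ the elements $t,\dots,t^{n+1}$ are distinct. In
that case $V$ has a basis $f_1,\dots,f_n$ with $C(t)f_j=t^jf_j$, and
$$C(t)Af_j=tAC(t)f_j=t^{j+1}Af_j.$$
This forces $Af_j\in kf_{j+1}$ for $j<n$ and $Af_n=0$, which means that
$(A,C(t),t)$ lies in the image of $\Phi$. Since $Y$ is closed, it contains
$(A,C(t),t)$ for every $t\in k$. Take $t=1$.\qed

\medskip

The last lemma is a weak form of the dimension count in \cite{Bar2}.

\begin{lemma}\label{count}--- $N^\circ$ is irreducible of dimension $n^2-1$,
and $\dim(N\setminus N^\circ)\leq n^2-2$.
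\end{lemma}

\prf Fix a nilpotent $A\in\End(V)$. Let $Z$ be the vector space of matrices
commuting with $A$, and $Z_\nil\subset Z$ the closed cone of nilpotent ones.
The stabiliser of $A$ in $\GL(V)$ is open and dense in $Z$, so the conjugacy
class of $A$ has dimension $n^2-\dim Z$. The preimage $N_A$ of this class in
$N$ is the image of $\GL(V)\times Z_\nil$ under
$(g,B)\mapsto(gAg^{-1},gBg^{-1})$, and its fibres over the class are all
isomorphic to $Z_\nil$. Thus
$$\dim N_A=n^2-\codim(Z_\nil,Z).$$

If $A$ has a single Jordan block, then $N_A=N^\circ$, and $Z_\nil$ is the
hyperplane $Ak[A]$ in $Z=k[A]$. This proves the first claim. Otherwise $V$ is
the direct sum of two non-zero $A$-stable subspaces. The two projections span a
plane in $Z$ that meets $Z_\nil$ only in $0$. This plane is defined by
$\dim Z-2$ equations, and every component of the cone $Z_\nil$ passes through
$0$. Hence $\dim Z_\nil\leq\dim Z-2$ by Krull's theorem. As there are only
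finitely many nilpotent classes, the second claim follows.\qed

\medskip

{\em Proof of Proposition \ref{nilpotent}.} Choose $c\in k$ such that
$c,\dots,c^n$ are distinct. Only scalars commute with both $J$ and $D(c)$, so
$Y_c$ contains an orbit of dimension $n^2-1$. Since $Y_c\times\{c\}$ is a
proper closed subset of the irreducible variety $Y$, we have $\dim Y\geq n^2$.
By Lemma \ref{fibre}, $N$ is isomorphic to the zero set of $t-1$ in $Y$. So by
Krull's theorem every component of $N$ has dimension at least $n^2-1$. Lemma
\ref{count} now shows that every component meets the open set $N^\circ$. Thus
$N$ is the closure of $N^\circ$, which is irreducible of dimension
$n^2-1$.\qed

\section{The Local Case}\label{local}

For $x\in X$ let $Q_x(n)\subset\Quot(E,n)$ be the closed set of quotients
supported at $x$. Call such a quotient $E\to T$ {\em curvilinear} if $T$ is
isomorphic to the structure sheaf of the divisor $nx$ on some smooth locally
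closed curve $\Gamma\subset X$ through $x$. We pass from matrices to quotients
by the construction of \cite{Nakajima} and \cite{Bar1}.

\begin{proposition}\label{punctual}--- $Q_x(n)$ is irreducible of dimension
$rn-1$, and the curvilinear quotients are dense in it.
\end{proposition}

\prf Trivialise $E$ near $x$, choose generators $\xi,\eta$ of the maximal ideal
$\gm\subset\ko_{X,x}$, and put
$$R=\ko_{X,x}/\gm^n=k[\xi,\eta]/(\xi,\eta)^n.$$
Every $\ko_{X,x}$-module of length $n$ is annihilated by $\gm^n$ and so is an
$R$-module. A pair $(A,B)\in N$ is strictly triangular in a suitable basis, so
all monomials of degree $n$ in $A$ and $B$ vanish. Letting $\xi$ and $\eta$ act
by $A$ and $B$ therefore identifies $N$ with the set of $R$-module structures
on the vector space $V$.

Let $U\subset N\times V^r$ be the open set of tuples $(A,B,v_1,\dots,v_r)$ for
which the $v_i$ generate the $R$-module $V$. It contains
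$(J,0,e_1,0,\dots,0)$. By Proposition \ref{nilpotent} it is irreducible of
dimension $n^2-1+rn$. Each point of $U$ defines a surjection
$E\to E\otimes R=R^r\to V$. These surjections form a family of quotients over
$U$, which is flat because its underlying $\ko_U$-module is $\ko_U\otimes V$.
We obtain a morphism $\rho:U\to Q_x(n)$.

Choosing a basis of a given quotient shows that $\rho$ is surjective. Two
tuples have the same image exactly when they differ by an element of $\GL(V)$,
and this element is unique because the $v_i$ generate $V$. So every fibre of
$\rho$ has dimension $n^2$, and $Q_x(n)$ is irreducible of dimension $rn-1$.

The tuples with $(A,B)\in N^\circ$ form a dense open subset of $U$. For such a
tuple $V$ is cyclic over $k[A]$, and $B=P(A)$ for a polynomial $P$ with
$P(0)=0$. Hence $V\cong\ko_{X,x}/(\eta-P(\xi),\xi^n)$. The curve $\eta=P(\xi)$
is smooth near $x$, with local parameter $\xi$, so this quotient is
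curvilinear.\qed

\medskip

Now let $\ell=\ell_1+\dots+\ell_m$ with all $\ell_i\geq1$, and let
$\Omega\subset\prod_i\Quot(E,\ell_i)$ be the open set of tuples $(E\to T_i)_i$
with pairwise disjoint supports. Forming $E\to\bigoplus_iT_i$ defines a
morphism
$$\sigma:\Omega\longrightarrow\Quot(E,\ell).$$
A zero-dimensional sheaf is the direct sum of its stalks. So for distinct
points $x_1,\dots,x_m$ the morphism $\sigma$ maps $\prod_iQ_{x_i}(\ell_i)$
bijectively onto $\pi^{-1}(\sum_i\ell_ix_i)$. Together with Proposition
\ref{punctual}, this proves the second assertion of Theorem \ref{main}.

\section{The Global Case}\label{global}

Let $Q^\circ(\ell)\subset\Quot(E,\ell)$ be the open set of quotients supported
at $\ell$ distinct points. The remaining assertion of Theorem \ref{main} is a
consequence of:

\begin{proposition}--- $Q^\circ(\ell)$ is irreducible of dimension $\ell(r+1)$
and dense in $\Quot(E,\ell)$.
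\end{proposition}

\prf The scheme $\Quot(E,1)=\IP(E)$ is irreducible of dimension $r+1$. When all
$\ell_i$ equal $1$, the morphism $\sigma$ maps a non-empty open subset of
$\IP(E)^\ell$ onto $Q^\circ(\ell)$ with finite fibres. This gives the
irreducibility and the dimension.

For the density, consider first a curvilinear quotient $q\in Q_x(n)$ on a
smooth curve $\Gamma$. As $E$ is locally free, $q$ lifts near $x$ to a
homomorphism $E|_\Gamma\to\ko_\Gamma$, which is surjective at $x$ by Nakayama's
lemma. Shrink $\Gamma$ so that it is irreducible and the lift is defined and
surjective everywhere. The divisors $y_1+\dots+y_n$ on $\Gamma$ form a finite
flat family over $\Gamma^n$. Hence the compositions
$$E|_\Gamma\longrightarrow\ko_\Gamma\longrightarrow\ko_{y_1+\dots+y_n}$$
define a morphism $\Gamma^n\to\Quot(E,n)$. It sends $(x,\dots,x)$ to $q$, and
it sends the dense set of tuples with distinct entries into $Q^\circ(n)$. So
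$q$ lies in the closure of $Q^\circ(n)$. By Proposition \ref{punctual}, this
closure contains all of $Q_x(n)$.

An arbitrary point of $\Quot(E,\ell)$ can be written as
$\sigma(q_1,\dots,q_m)$, with $q_i\in Q_{x_i}(\ell_i)$ and distinct $x_i$. We
have just seen that $(q_1,\dots,q_m)$ lies in the closure of
$\prod_iQ^\circ(\ell_i)$. Since it belongs to the open set $\Omega$, it also
lies in the closure of $\Omega\cap\prod_iQ^\circ(\ell_i)$. The morphism
$\sigma$ maps this intersection into $Q^\circ(\ell)$, so
$\sigma(q_1,\dots,q_m)$ lies in the closure of $Q^\circ(\ell)$.\qed

\end{document}
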